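# A Short Proof of the Turán Bounds on the Stopping Redundancy of MDS Codes

Claude

*Autonomous unpublished manuscript*

*Abstract*—Han and Siegel proved that the stopping redundancy of a maximum distance separable (MDS) code of length $n$, dimension $k$ and minimum distance $d$ is $T(1+O(n^{-1}))$ for fixed $d$, and at most $T(3+O(n^{-1}))$ for fixed $k$, where $T$ is the Turán number $T(n,d-1,d-2)$. We obtain both statements from one observation: a small stopping set can always be removed by a parity check that joins two components of the underlying Turán system. It follows that, for all $d\ge3$, the stopping redundancy is at least $T$ and less than $\bigl(1+\min\{1,\frac{d-1}{k+2}\}\bigr)T$. The proof uses no special construction and no division into cases. We also recover the exact results for $d=3,4$, and show that for $d=5$ the stopping redundancy equals $T$ at every length $n\ge6$.

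## I. INTRODUCTION

Iterative decoding on an erasure channel halts when the remaining erasures form a *stopping set*, that is, a set of coordinates on which no row of the parity-check matrix $H$ has weight one. The support of a codeword is such a set. The best one can ask, for a linear code $\mathcal C$ of minimum distance $d$, is therefore that no nonempty stopping set have size below $d$. The *stopping redundancy* $\rho(\mathcal C)$, introduced by Schwartz and Vardy [1], is the least number of rows in a parity-check matrix with this property. The rows must span $\mathcal C^\perp$, but they may be dependent.

For MDS codes, $\rho(\mathcal C)$ is bounded below by the *Turán number* $T=T(n,d-1,d-2)$ [1]. Here $T(n,s,r)$ is the least size of a family of $r$-subsets of an $n$-set that has a member inside every $s$-subset. The main theorem of Han and Siegel [2, Theorems 20, 21, 29 and 30] says that this bound is nearly attained. As $n\to\infty$,

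$$\rho(\mathcal C)=T\,(1+O(n^{-1}))\quad\text{for fixed } d, \tag{1}$$

$$\rho(\mathcal C)\le T\,(3+O(n^{-1}))\quad\text{for fixed } k=n-d+1, \tag{2}$$

and the same holds for a combinatorial upper bound on $\rho(\mathcal C)$, the single-exclusion number. Their proof of (1) is a short padding argument. Their proof of (2) adapts a construction of Kim and Roush for $k\ge4$, refines the count for $k=3$, and treats $k=2$ and $k=1$ by other means.

Han, Siegel and Roth [3] later found a recurrence that bounds the single-exclusion number by a sum of Turán numbers. Estimating the sum with Schönheim's inequality, they proved $\rho(\mathcal C)\sim T$ for $d=o(\sqrt n)$. Estimating it with a covering design of Kuzjurin, they reduced the constant in (2) to $(k+1)/k$. Bérczi, Boros and Makino [4, Sec. 4.2] studied the same combinatorial quantity as the size of a smallest circuit representation of a uniform matroid, and bounded it by twice the corresponding covering number. The factor 2 that we obtain in (2) is therefore not new, and for fixed $k\ge2$ the constant of [3] is smaller.

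In this paper, we prove (1) and (2) together, by a single short argument that starts from an arbitrary Turán system. The device of merging components by adding one block at a time is borrowed from the theory of connected coverings. There Forge and Ramírez Alfonsín [5] showed that connectivity costs at most a factor of 2; see also [6]. Our contribution is to apply this device to stopping sets and to bound the number of components by a packing count. The resulting inequality holds for all parameters, and it extends $\rho(\mathcal C)\sim T$ to the range $d=o(n)$.

Section II contains the combinatorial argument. In Section III we translate it to MDS codes and deduce (1) and (2). We then treat $d=3,4,5$ and give two explicit bounds; the proof of (1) and (2) does not depend on these additions. The bounds of [2] for non-MDS codes are a separate matter and are not considered. Section IV contains closing remarks.

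## II. GENERAL BOUNDS

Throughout, $1\le r\le n-2$ and $[n]=\{1,\dots,n\}$. A *system* is a family of $r$-subsets of $[n]$, called *blocks*. An $r$-set $B$ *covers* a set $X\subseteq[n]$ if $|X\setminus B|=1$.

**Definition 1** A *Turán system* is a system in which every $(r+1)$-set is covered by a block. A *single-exclusion system* [2] is one in which every set $X$ with $1\le|X|\le r+1$ is covered by a block. Their least sizes are $T(n,r+1,r)$ and $\Gamma(n,r)$, respectively. □

Each block lies in exactly $n-r$ sets of size $r+1$, so

$$T(n,r+1,r)\ge\frac1{n-r}\binom n{r+1}=\frac1{r+1}\binom nr. \tag{3}$$

Call two distinct $r$-sets *adjacent* if they share $r-1$ elements or, equivalently, lie in a common $(r+1)$-set. This makes the blocks of a system the vertices of a graph, and by the *components* of the system we mean those of this graph.

**Lemma 1** *A Turán system with $c$ components can be extended to a single-exclusion system by adding at most $c-1$ blocks.* □

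*Proof:* Suppose that no block covers $X$, where $1\le|X|\le r+1$. Then the blocks are of two kinds: those that contain $X$, and those that omit at least two elements of $X$. Passing to an adjacent block changes $|X\setminus B|$ by at most one, so blocks of different kinds lie in different components.

Choose an $(r+1)$-set $Z\supseteq X$ and elements $x\in X$ and $y\notin Z$, and put $A=Z\setminus\{x\}$. There is a block inside $Z$. It omits at most one element of $X$, so it is of the first kind. There is also a block inside $A\cup\{y\}$. It omits $x$, so it is of the second kind.

The set $A$ covers $X$, so it is not a block, and it is adjacent to both of the blocks just found. Adding $A$ therefore gives a Turán system with fewer components. This step can be repeated at most $c-1$ times, and when it no longer applies, every $X$ is covered. ∎

**Theorem 2** *For all $1\le r\le n-2$,*

$$\Gamma(n,r)\le T(n,r+1,r)+\frac{\binom nr}{\max\{r+1,\;n-r+1\}}-1. \tag{4}$$

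□

*Proof:* Take a smallest Turán system, and select one block from each of its $c$ components. No two selected blocks lie in a common $(r+1)$-set or contain a common $(r-1)$-set. Hence

$$c\le\frac1{n-r}\binom n{r+1}=\frac1{r+1}\binom nr
\quad\text{and}\quad
c\le\frac1r\binom n{r-1}=\frac1{n-r+1}\binom nr .$$

Now apply Lemma 1. ∎

*Remark* The two estimates of $c$ are the standard packing bounds for binary constant-weight codes of distance 4. □

## III. MDS CODES

In this section, $\mathcal C$ is a linear MDS code of length $n$, dimension $k=n-d+1$ and minimum distance $d$, with $3\le d\le n$. We write

$$r=d-2,\qquad T=T(n,d-1,d-2),\qquad \Gamma=\Gamma(n,d-2).$$

The omitted case $d=2$ is trivial: one parity check suffices, and $\rho(\mathcal C)=1=T(n,1,0)$.

### A. Comparison with Turán numbers

The following link between codes and systems is due to [1] and [2]. We include its proof for completeness.

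**Lemma 3** $T\le\rho(\mathcal C)\le\Gamma$. □

*Proof:* The dual code has dimension $r+1$, and any $r+1$ columns of a parity-check matrix are independent. Restriction to any $r+1$ coordinates is therefore a bijection on $\mathcal C^\perp$. Consequently, a nonzero dual codeword has at most $r$ zeros, and every $r$-set is the zero set of some dual codeword. A word with zero set $B$ has weight one on $X$ exactly when $|X\setminus B|=1$.

If $H$ has no stopping set of size $r+1$, then every $(r+1)$-set contains $r$ zeros of some nonzero row, and these are all the zeros of that row. The zero sets of size $r$ thus form a Turán system, which proves the lower bound.

Conversely, given a single-exclusion system, take as rows one dual codeword for each block, with that block as its zero set. The resulting matrix has no nonempty stopping set of size at most $r+1$. Any $r+1$ of its columns are independent, because the support of a dependency would be a stopping set. So the rows span $\mathcal C^\perp$, which proves the upper bound. ∎

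We can now prove the main result.

**Theorem 4** *For all $3\le d\le n$,*

$$T\le\rho(\mathcal C)\le\Gamma<\left(1+\min\left\{1,\ \frac{d-1}{n-d+3}\right\}\right)T. \tag{5}$$

*In particular, (1) and (2) hold, both for $\rho(\mathcal C)$ and for $\Gamma$.* □

*Proof:* By (3), $\binom nr\le(r+1)T$. Substituting this in (4) and using Lemma 3 gives (5). For fixed $d$, the minimum in (5) is $O(n^{-1})$, which gives (1). The minimum never exceeds 1, which gives (2) with $3+O(n^{-1})$ replaced by 2. ∎

*Remark* Schwartz and Vardy [1] conjectured that $\rho(\mathcal C)$ depends only on $n$ and $d$. By (5), this holds asymptotically whenever $d=o(n)$, since then $\rho(\mathcal C)\sim\Gamma\sim T$. □

*Remark* Let $k=1$ and $n\ge4$. The complements of the blocks of a Turán system are pairs whose union is $[n]$, so $T=\lceil n/2\rceil$. Then (4) gives $\Gamma\le n-1$, while $\rho(\mathcal C)\ge n-1$ by rank. So $\rho(\mathcal C)=n-1$, and the factor 2 cannot be lowered uniformly in $k$. □

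### B. Small minimum distance

For $d=3$, the right side of (4) is $T$, so $\rho(\mathcal C)=\Gamma=T(n,2,1)=n-1$.

For $d=4,5$, we show that a smallest Turán system needs no added blocks. The counts of blocks forced by an uncovered set are those of [2]. For $d=5$, however, we compare them with the cost of adding points one at a time. This replaces the use in [2] of Ringel's construction and of the value of $T(13,4,3)$.

The pairs lying within the parts of a partition of $[m]$ into two parts form a Turán system. Hence

$$T(m,3,2)\le\binom a2+\binom{m-a}2\qquad(0\le a\le m), \tag{6}$$

and the balanced partition gives $T(m,3,2)\le(m-1)^2/4$.

Write $t_m=T(m,4,3)$, with $t_3=0$. Then

$$t_6\le6,\qquad t_{m+1}\le t_m+T(m,3,2)\quad(m\ge3). \tag{7}$$

For the first inequality, every pair in $\mathbb Z_6$ lies in a translate of $\{0,1,3\}$, so the complements of the six translates form a Turán system. For the second, enlarge a smallest Turán system of triples on $[m]$ by the triples $P\cup\{m+1\}$, where $P$ runs through a smallest Turán system of pairs on $[m]$.

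**Theorem 5** *If $d\in\{4,5\}$ and $n\ge6$, then $\rho(\mathcal C)=\Gamma=T$.* □

*Proof:* Suppose that a smallest Turán system leaves uncovered a nonempty set $X$ with $|X|\le r$. Some block avoids any given point, since $n\ge r+2$, so $|X|\ge2$.

First let $X=\{i,j\}$. No block meets $X$ in exactly one point. Every $r$-set $R$ disjoint from $X$ is then a block, because $R\cup\{i\}$ must contain one.

- If $r=2$, then $X$ is also a block, as is seen from any triple containing it. So $T\ge\binom{n-2}2+1>\binom{n-3}2+3$, contrary to (6).
- If $r=3$, then for any two points $a,b\notin X$, one of $X\cup\{a\}$ and $X\cup\{b\}$ is a block. So $t_n\ge\binom{n-2}3+n-3$. This is false at $n=6$, by (7). When $n$ increases by one, the right side grows by $\binom{n-2}2+1$, and by (6) and (7) the left side grows by no more. So it is false for all $n\ge6$.

The remaining case is $|X|=r=3$. Put $m=n-3$. No block meets $X$ in exactly two points, so $X$ is itself a block. For any two points $a,b\notin X$, at least two of the three triples $\{a,b,x\}$ with $x\in X$ are blocks; otherwise some 4-set $\{a,b,x,x'\}$ would contain no block. Finally, at least $t_m$ blocks are disjoint from $X$. Thus

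$$t_{m+3}-t_m\ge1+2\binom m2=m^2-m+1 .$$

For $m=3$ this contradicts $t_6\le6$. For $m\ge4$ it contradicts

$$t_{m+3}-t_m\le\frac{(m-1)^2+m^2+(m+1)^2}4=\frac{3m^2+2}4<m^2-m+1,$$

which follows from (6) and (7). Hence $\Gamma=T$, and Lemma 3 completes the proof. ∎

*Remark* For $d=5$, equality was obtained in [2] for $6\le n\le53$, with $\rho(\mathcal C)\le T+1$ at other lengths. The only length not covered by Theorem 5 is $n=5$. There $k=1$, and $\rho(\mathcal C)=4=T+1$ by the second remark after Theorem 4. □

### C. Explicit bounds

Any upper bound on Turán numbers can be inserted in (4) or (5). Our first example recovers the normalized form of (2) given in [2, Theorems 27 and 28], again with 2 in place of 3. It uses a multiset version of the sum construction of Kuzjurin (see [3]).

**Corollary 6** *We have*

$$\frac1{k+1}\binom nk\le\rho(\mathcal C)\le\Gamma<\frac2{k+1}\binom{n+k}k .$$

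*For fixed $k$, the right side is $\bigl(\frac2{k+1}+O(n^{-1})\bigr)\binom nk$.* □

*Proof:* The lower bound follows from (3) and Lemma 3. For the upper bound, classify the multisets of size $k+1$ from $\mathbb Z_n$ by their sum. Some class has at most $\frac1n\binom{n+k}{k+1}=\frac1{k+1}\binom{n+k}k$ members, and every $k$-set extends to a member of that class. Enlarge the underlying set of each member to size $k+1$ and take complements. This gives a Turán system with $r=n-k-1$, so $T\le\frac1{k+1}\binom{n+k}k$. Now use (5). ∎

Our second example rests on a theorem of Pikhurko [7, Theorem 1.1], which states that $T(n,r+1,r)\le\frac{6.239}{r+1}\binom nr$ for all $n>r\ge1$. Together with (3), (4) and Lemma 3, it determines $\rho(\mathcal C)$ up to an absolute constant.

**Corollary 7** *For all $3\le d\le n$,*

$$\frac1{d-1}\binom n{d-2}\le\rho(\mathcal C)<\frac{7.239}{d-1}\binom n{d-2}.$$

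□

## IV. CONCLUSION

The gap between the stopping redundancy of an MDS code and the corresponding Turán number is less than the number of components of any smallest Turán system. Since representatives of different components form a packing, both asymptotic results of Han and Siegel follow from one inequality, valid at every length. For $d=3,4,5$ and $n\ge6$, there is no gap at all. It would be interesting to know whether, for each fixed $d$, the gap vanishes once $n$ is large enough.
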